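\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{deff}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\def\k{\mathbf{k}}
\def\K{\mathbb{K}}
\def\UU{\mathbb{U}}
\def\e{\varepsilon}
\def\g{\mathfrak{g}}
\def\s{\mathfrak{s}}
\def\n{\mathfrak{n}}
\def\m{\mathfrak{m}}
\def\fa{\mathfrak{a}}
\def\fb{\mathfrak{b}}
\def\fd{\mathfrak{d}}
\def\fl{\mathfrak{l}}
\def\fq{\mathfrak{q}}
\def\bD{\overline{\Delta}}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\End}{End}

\begin{document}

\title[Simple connected Hopf algebras]{Classification of simple connected Hopf algebras in large characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

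\begin{abstract}
Let $\k$ be an algebraically closed field of characteristic $p$. For every $n$, and for all $p$ large compared with $n$, we classify the connected Hopf algebras of dimension $p^n$ that have no proper nontrivial Hopf quotient. Two of them have dimension $p$. The others are the Drinfeld twists of $u(\s)$, where $\s$ is a classical simple Lie algebra and the twist is supported on a $p$-nilpotent subalgebra. Hence every nontrivial connected Hopf algebra in this range maps onto one of these. No cocommutativity, grading or quasitriangularity is assumed.
\end{abstract}

\maketitle

\section{Introduction}

Connected Hopf algebras in characteristic $p$ were listed in dimensions $p$ and $p^2$ by X.~Wang \cite{W1}. Dimension $p^3$ was treated by Nguyen, L.~Wang and X.~Wang \cite{NWW1,NWW2}, in part for odd $p$ only. The classification theorems known in arbitrary dimension need a strong hypothesis, such as semisimplicity \cite{Ma}, a large abelian primitive space \cite{W2}, or a triangular structure together with the Chevalley property \cite{EG}.

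Complete lists cannot be expected in general, so the first question is what the simple objects are. In the cocommutative case they come from simple restricted Lie algebras; see \cite{Vi}. Noncocommutative examples are obtained from these by Drinfeld twists \cite{Ge}. In this paper we show that there are no others when $p$ is large compared with $n=\log_p\dim H$. To our knowledge, this was previously accessible only in the dimensions where full lists exist.

{\bf Preliminary.}
The base field $\k$ is algebraically closed of characteristic $p>0$, except in Theorem \ref{EK} and the Appendix. Our notation for Hopf algebras is that of \cite{Mo}. We write $H_0\subseteq H_1\subseteq\cdots$ for the coradical filtration, $H^+=\ker\e$, and
\[
\bD(x)=\Delta(x)-x\otimes1-1\otimes x .
\]
We call $H\ne\k$ \emph{simple} if its only Hopf ideals are $0$ and $H^+$. Equivalently, the category of $H$-modules has no proper nontrivial tensor subcategory. For group algebras of finite group schemes this is the usual notion.

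If $J\in H\otimes H$ is a Drinfeld twist, then $H^J$ is the algebra $H$ with comultiplication $J^{-1}\Delta(\cdot)J$. A simple Lie algebra is \emph{classical} if it is the reduction modulo $p$ of the Chevalley form of a complex simple Lie algebra. A restricted Lie algebra $\n$ is \emph{$p$-nilpotent} if $u(\n)$ is local.

{\bf Classification results.}
Our main theorem is the following.

\begin{thm}\label{main}
For every $n\ge1$ there is an integer $p_0(n)$ with the following property. If $p>p_0(n)$, then the simple connected Hopf algebras of dimension $p^n$ are exactly the following.
\begin{itemize}
\item[(S1)] For $n=1$: $\k[x]/(x^p)$ and $\k[x]/(x^p-x)$, with $x$ primitive.
\item[(S2)] For $n>1$: $u(\s)^J$, where $\s$ is a classical simple Lie algebra of dimension $n$, and $J$ is a twist of $u(\n)$ for a $p$-nilpotent restricted subalgebra $\n\subset\s$.
\end{itemize}
\end{thm}

We take $p_0$ nondecreasing. Passing to a minimal nontrivial quotient, and then dualizing, gives a statement about all connected Hopf algebras.

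\begin{cor}
Let $n\ge1$ and $p>p_0(n)$. Every connected Hopf algebra of dimension $p^n$ has a Hopf quotient of type \emph{(S1)} or \emph{(S2)}. Every local Hopf algebra of dimension $p^n$ has a Hopf subalgebra isomorphic to $\k[x]/(x^p)$, to the group algebra of $\mathbb Z/p$, or to a cocycle deformation of $u(\s)^*$ for a classical simple $\s$.
\end{cor}

Let $H$ be connected of dimension $p^n$, with $n\ge1$. Throughout the paper, $K$ denotes the Hopf subalgebra generated by $H_n$. It takes the place of the subalgebra generated by the primitive elements in \cite{NWW1}. The proof is divided into three cases according to $K$. The corresponding theorems, proved in Sections 3, 4 and 5, do not assume that $H$ is simple.

When $K$ is local, $H$ is built by adjoining one generator at a time.

\begin{thm}\label{local}
Suppose that $p\ge3^n$ and $K$ is local. Then $H$ has algebra generators $x_1,\dots,x_n\in H^+$ such that the subalgebras $H^{(l)}$ generated by $x_1,\dots,x_l$ satisfy
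\[
\bD(x_l)\in H^{(l-1)}\otimes H^{(l-1)},\qquad [x_l,H^{(l-1)}]\subseteq H^{(l-1)} .
\]
In particular, $H$ has a nontrivial Hopf quotient generated by one primitive element.
\end{thm}

When $K\neq H$, the next result is a weak form of the normality of the Frobenius kernel of a group scheme.

\begin{thm}\label{unip}
If $p$ is large compared with $n$, then all composition factors of the left $K$-module $H/HK^+$ are trivial.
\end{thm}

When $K=H$, we compare $H$ with a quantized Lie bialgebra in characteristic zero.

\begin{thm}\label{low}
Suppose that $p$ is large compared with $n$ and $K=H$. Then $H$ has a nonzero central primitive element or a nontrivial triangular Hopf quotient.
\end{thm}

\begin{rem}
For $n=3$, type (S2) consists of $u(\mathfrak{sl}_2)$, which is type (C15) of \cite{NWW1}. For $n=8$, the twist $J=\sum_{i<p}e_{12}^i\otimes e_{13}^i/i!$ of $u(\mathfrak{sl}_3)$ gives a simple connected Hopf algebra that is not cocommutative. The twists of a finite group scheme are classified in \cite{Ge}.
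\end{rem}

\begin{rem}
By Theorem \ref{main}, a simple connected Hopf algebra in our range is triangular and is a restricted enveloping algebra as an algebra. The latter fails without simplicity, already in dimension $p^3$ \cite[Section 6]{NWW1}.
\end{rem}

Some lower bound on $p$ is necessary, as the Witt algebra of dimension $p$ shows. Our $p_0(n)$ is not explicit, because we use the compactness theorem. We do not treat small $p$, nor the problem of reconstructing a nonsimple $H$ from a simple quotient.

\section{Background for finite-dimensional connected Hopf algebras}

We use the following facts from \cite{Mo,Sw} without comment. For connected $H$, the algebra $\gr H$ is commutative, and its primitive elements have degree one. A Hopf algebra generated by primitive elements is the restricted enveloping algebra of its primitive space. Hopf subalgebras and Hopf quotients of $u(\fl)$ come from restricted subalgebras and restricted ideals. The dual $u(\fl)^*$ is a truncated polynomial algebra on $\dim\fl$ generators. A finite-dimensional Hopf algebra is free over each Hopf subalgebra.

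Put $A=H^*$. This is a local algebra, say with radical $\m$, and $H_j=(\m^{j+1})^\perp$. We define
\[
(x\rightharpoonup a)(h)=a(hx),\qquad (a\leftharpoonup x)(h)=a(xh).
\]
For $x\in H_j$, both operators send $\m^c$ into $\m^{c-j}$.

\begin{prop}\cite[Chapter V, \S7]{Ja}\label{jac}
In any $\k$-algebra we have $\ad(a^p)=(\ad a)^p$. Moreover, $(a+b)^p-a^p-b^p$ is a linear combination of elements $(\ad c_1)\cdots(\ad c_{p-1})(b)$ with $c_i\in\{a,b\}$.
\end{prop}

\begin{prop}\label{gr}
Suppose that $p>n+1$.
\begin{itemize}
\item[(i)] The $\m$-adic associated graded algebra of $A$ is $u(\fl)$, where $\fl=\fl'\oplus\fl''$ is a graded restricted Lie algebra of dimension $n$. Here $\fl'$ is a Lie subalgebra lying in degrees $1,\dots,n$, and $\fl''$ is a central restricted ideal. Each homogeneous element of $\fl''$ is $\bar y^{\,q}$ for a homogeneous $\bar y\in\fl'$ and a power $q>1$ of $p$.
\item[(ii)] The subalgebra $E\subseteq\gr H$ generated by the components of degree at most $n$ is $u(\fl/\fl'')^*$. It is a truncated polynomial algebra $\k[x_1,\dots,x_s]/(x_i^p)$ with $\deg x_i\le n$, and it agrees with $\gr H$ in degrees less than $p$. In particular, $H_{p-1}\subseteq K$.
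\end{itemize}
\end{prop}

\begin{proof}
The algebra $\gr A$ is generated by the primitive elements of degree one. So it is $u(\fl)$, where $\fl$ is generated by $\fl_1$ as a restricted Lie algebra.

Let $\fl'$ be the ordinary Lie subalgebra generated by $\fl_1$. It has dimension at most $n$, so it lies in degrees at most $n$. By Proposition \ref{jac}, the $p$-map is additive on $\fl'$ and has central values. Let $\fl''$ be the span of the iterated $p$-th powers of elements of $\fl'$. The degrees $ap^j$ with $1\le a\le n$ are pairwise distinct, and $\k$ is perfect, so (i) follows. Part (ii) is the dual statement.
\end{proof}

We need two deeper results.

\begin{thm}\cite{EK1,EK2,EK6}; see also \cite{AT}.\label{EK}
Let $\K$ be a field of characteristic zero. Let $Q$ be a topologically free Hopf algebra over $\K[[t]]$ whose reduction modulo $t$ is $U(\g_0)$, with $\dim\g_0<\infty$.
\begin{itemize}
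\item[(i)] There is a Lie bialgebra $(\g_t,\delta)$, free over $\K[[t]]$ and reducing to $\g_0$, such that $Q$ is the Etingof--Kazhdan quantization of $(\g_t,t\delta)$.
\item[(ii)] Let $\fd_t=\g_t\oplus\g_t^*$ be the double of $(\g_t,\delta)$, with Casimir tensor $\Omega$. Consider the Drinfeld category of $\fd_t$-modules that are free of finite rank, in which the square of the braiding is $e^{t\Omega}$. There is a fully faithful braided tensor functor from it to the Yetter--Drinfeld modules over $Q$, which does not change the underlying $\K[[t]]$-modules.
\item[(iii)] The Hopf structure of $Q$, on the completed symmetric algebra of $\g_t$, and the functor in \emph{(ii)} are given by universal formulas in the bracket, cobracket, action and coaction.
\end{itemize}
\end{thm}

By (iii), these constructions are compatible with gradings. Also by (iii), a module on which $\g_t$ acts by zero goes to a module on which $Q$ acts trivially, since each term in the formula for the action of $Q^+$ contains an action of $\g_t$.

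\begin{thm}\cite{EG}\label{EGthm}
If $p>2$, then a finite symmetric tensor category whose only simple object is the unit has a symmetric fiber functor to vector spaces.
\end{thm}

\begin{cor}\label{tri}
Let $p>2$, and let $(H,R)$ be a finite-dimensional connected triangular Hopf algebra. Then there are a local Hopf subalgebra $L$ and a twist $J\in L\otimes L$ such that $H^J$ is cocommutative.
\end{cor}

\begin{proof}
Let $L$ and $L'$ be the spans of the left and right tensor factors of $R$. They are Hopf subalgebras, and $L'\cong L^*$ as algebras \cite{Ra}. Since $R_{21}=R^{-1}=(S\otimes\mathrm{id})R$, we have $L=L'$. As $L$ is connected, it is therefore local. Theorem \ref{EGthm}, applied to the category of $L$-modules, gives a twist $J\in L\otimes L$ with $J_{21}^{-1}RJ=1$. Then $H^J$ is cocommutative.
\end{proof}

\section{$K$ is local}

We begin with a lemma that holds for every $p$.

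\begin{lem}\label{central}
A finite-dimensional Hopf algebra $B\neq\k$ that is both local and connected has a nonzero central primitive element.
\end{lem}

\begin{proof}
The Drinfeld double $D=B^*B$ is the product of two local subalgebras. Let $V$ be a simple $D$-module. Choose a nonzero $B$-invariant vector $v\in V$ and a nonzero $B^*$-invariant functional $f\in V^*$. Then $f(dv)=\e(d)f(v)$ for all $d\in D$. Since $V=Dv$, the functional $f$ is a $D$-linear map onto the trivial module. So $D$ is local.

As $B\neq D$, the space $B^+$ does not span $D^+/(D^+)^2$. Hence there is a nonsplit extension of the trivial $D$-module by itself on which $B$ acts trivially. As a Yetter--Drinfeld module, it has a coaction
\[
v_0\mapsto 1\otimes v_0,\qquad v_1\mapsto1\otimes v_1+y\otimes v_0,
\]
with $y\ne0$ primitive. The Yetter--Drinfeld condition says that $y$ is central.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{local}.}
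We construct a filtration of $A$ whose generators have rapidly increasing weights.

\textbf{Step 1.}
Let $\fa_0=K^\perp$. By Proposition \ref{gr}, $\fa_0\subseteq\m^p$. The quotient $A/\fa_0=K^*$ is local and connected. Repeated use of Lemma \ref{central} gives elements $y_1,\dots,y_r\in\m$, with $r\le n$, such that the ideals $\fa_i=\fa_0+(y_1,\dots,y_i)$ are Hopf ideals, $\fa_r=\m$, and $y_i$ is central and primitive modulo $\fa_{i-1}$. The $y_i$ generate $A$, because $\fa_0\subseteq\m^2$.

Put $\nu_i=3^{r-i}$ for $0\le i\le r$, and give $y_i$ weight $\nu_i$. Let $F^c$ be the span of the words in the $y_i$ of weight at least $c$. This is a finite filtration by ideals, with $F^1=\m$. We use the same symbol for the total filtration of $A\otimes A$.

Since $p\ge\nu_0$, we have $\fa_{i-1}\subseteq F^{3\nu_i}$ for every $i$. Hence $[y_i,y_j]\in F^{3\max(\nu_i,\nu_j)}$, and
\begin{equation}\label{gain}
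[y_i,F^c]\subseteq F^{c+2\nu_i},\qquad \bD(y_i)\in F^{3\nu_i}.
\end{equation}
So $\gr_FA$ is a commutative Hopf algebra generated by the primitive symbols of the $y_i$. It is therefore $u(\mathfrak p)$, where $\mathfrak p$ is spanned by the symbols of the elements $y_i^{p^j}$ in degrees $p^j\nu_i$.

Because $p\ge3^r$, any two of these degrees differ by a factor of at least $3$. The nonzero symbols thus form a basis of $\mathfrak p$. Call the corresponding elements $\eta_1,\dots,\eta_n\in A$, with weights $\mu_1,\dots,\mu_n$ ordered so that $\mu_{l+1}\ge3\mu_l$.

\textbf{Step 2.}
We claim that
\begin{equation}\label{eta}
\bD(\eta_l)\in F^{2\mu_l}.
\end{equation}
Fix $i$, and put $Y=y_i\otimes1+1\otimes y_i$ and $u_j=\bD(y_i^{p^j})$. We show by induction that $u_j\in F^{2p^j\nu_i}$. This holds for $j=0$ by \eqref{gain}.

Suppose that it holds for $j$. Then $\ad u_j$ raises the filtration by at least $2p^j\nu_i$. So does $\ad(Y^{p^j})=(\ad Y)^{p^j}$, by \eqref{gain}. Now
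\[
u_{j+1}=(Y^{p^j}+u_j)^p-Y^{p^{j+1}},
\]
and Proposition \ref{jac} gives $u_{j+1}\in F^{2p^{j+1}\nu_i}$. This proves \eqref{eta}.

\textbf{Step 3.}
Give $H$ the dual filtration, in which $(F^{c+1})^\perp$ consists of the elements of degree at most $c$. Its associated graded algebra is $u(\mathfrak p)^*$. The ordered monomials in the $\eta_l$ with exponents less than $p$ form a basis of $A$. Let $x_l\in H^+$ be the dual basis vector corresponding to $\eta_l$.

Then $x_l$ has degree $\mu_l$, and the ordered monomials in the $x_l$ with exponents less than $p$ form a basis of $H$ adapted to the filtration. In particular, every element of degree less than $\mu_l$ lies in $H^{(l-1)}$. Hence $\bD(x_l)\in H^{(l-1)}\otimes H^{(l-1)}$.

Fix $l$, and define $\partial:H\to H$ by $\langle\partial h,a\rangle=\langle h,\eta_la\rangle$. Then $\partial x_l=1$, and $\partial$ kills all elements of degree less than $\mu_l$. By \eqref{eta},
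\[
\partial(hh')=\partial(h)h'+h\,\partial(h')\qquad\text{if }\deg h+\deg h'<2\mu_l .
\]
For $i<l$, the element $w=[x_l,x_i]$ has degree less than $2\mu_l$, and $\partial w=0$. Expanding in our basis gives $w=w_0+x_lw_1$, where $w_0,w_1$ are combinations of monomials in $x_1,\dots,x_{l-1}$. The product rule gives $\partial w=w_1$. So $w_1=0$ and $w\in H^{(l-1)}$, as required.

Finally, let $l$ be minimal with $H^{(l)}=H$, and put $H'=H^{(l-1)}$. This is a proper Hopf subalgebra, and $[x_l,H'^+]\subseteq H'^+$. Hence $HH'^+$ is a Hopf ideal. The quotient has dimension $\dim H/\dim H'>1$. It is generated by the image of $x_l$, which is primitive. \qed

\section{$K$ is a proper subalgebra}

In this section we use the $\m$-adic filtration of $A$ and the total filtration of $A\otimes A$. We say that an element has \emph{order at least $c$} if it lies in the $c$-th term.

In a commutative $A$, a $p$-th power would be invariant under $H_n$. The next lemma shows that this remains approximately true.

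\begin{lem}\label{approx}
Let $p$ be large compared with $n$. Let $y\in\m^a$ have symbol $\bar y\in\fl'_a$, and let $q>1$ be a power of $p$. Then for all $x\in H_n^+$,
\[
x\rightharpoonup y^q\in\m^{qa+n+1},\qquad y^q\leftharpoonup x\in\m^{qa+n+1}.
\]
\end{lem}

\begin{proof}
By symmetry it suffices to prove the first assertion. Write $\Delta(y)=b+b'$, where $b=y\otimes1$ and $b'\in A\otimes\m$. Both have order at least $a$. Their symbols $\bar y\otimes1$ and $1\otimes\bar y$ lie in the Lie algebra $\fl\oplus\fl\subset\gr(A\otimes A)$.

By Proposition \ref{gr}, any $n$ inner derivations of $\fl\oplus\fl$ have product zero. A monomial of degree $c$ in $u(\fl\oplus\fl)$ has at most $c$ factors, so it is killed by any product of $cn$ such derivations. Therefore a product of $cn$ operators, each equal to $\ad b$ or $\ad b'$, takes an element of order at least $c$ to one of order at least $c+cna+1$. This is one more than the trivial bound.

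Starting from $b'$, apply this observation $2n+1$ times in succession. The number of commutators used is bounded in terms of $n$ alone. So for large $p$, every iterated commutator of length $p$ in $b$ and $b'$ has order at least $pa+2n+1$.

Since $b'^{\,p}\in A\otimes\m^{n+1}$, Proposition \ref{jac} gives
\[
\Delta(y^p)\equiv y^p\otimes1+e\pmod{A\otimes\m^{n+1}},
\]
where $e$ has order at least $pa+2n+1$. Raising to the power $q/p$, we obtain $\Delta(y^q)\equiv y^q\otimes1+e'$, where $e'$ has order at least $qa+2n+1$. Now pair the second tensor factor with $x$.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{unip}.}
The dual of $H/HK^+$ is the subalgebra
\[
C=\{z\in A\mid x\rightharpoonup z=0\text{ for all }x\in K^+\},
\]
with the right action $\leftharpoonup$ of $K$. Give $C$ the filtration induced from $A$.

Since $\gr K$ is a graded Hopf subalgebra of $u(\fl)^*$ containing $E$, it equals $u(\fl/\mathfrak k)^*$ for a graded restricted ideal $\mathfrak k\subseteq\fl''$. The algebra $\gr C$ is contained in the algebra $u(\mathfrak k)$ of $\gr K$-invariants. Both have dimension $\dim H/\dim K$, so $\gr C=u(\mathfrak k)$.

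In particular, $\gr C$ lies in degrees divisible by $p$. An element of $H_n$ lowers orders by at most $n<p$, so it preserves the filtration of $C$. Hence $\gr C$ is a graded $K$-module algebra. It suffices to show that $H_n^+$ kills its generators.

By Proposition \ref{gr}, we may take as a generator an element $\bar y^{\,q}$, with $y$ and $q$ as in Lemma \ref{approx}. Choose $z\in C\cap\m^{qa}$ with this symbol, and put $e=y^q-z\in\m^{qa+1}$.

We claim that $e\in\m^{qa+n+1}$. Otherwise $e$ has exact order $c$ with $qa<c\le qa+n$. For $x\in H_n^+$ we have
\[
x\rightharpoonup e=x\rightharpoonup y^q\in\m^{c+1}.
\]
So the symbol of $e$ is $E$-invariant, and it lies in $u(\fl'')$. This is impossible, since $p$ does not divide $c$.

It follows that $z\leftharpoonup x=y^q\leftharpoonup x-e\leftharpoonup x$ lies in $\m^{qa+1}$ for all $x\in H_n^+$. Thus $K$ acts trivially on $\gr C$. \qed

\section{When $K$ is all of $H$}

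Suppose that $K=H$ and $p>2n+1$. We first replace $H$ by the Hopf algebra defined by its relations of low degree.

Let $T$ be the free algebra on the vector space $H_n^+$. Extend the comultiplication of $H_n$ to $T$, and give $T$ the algebra filtration in which $H_j^+$ has degree $j$ for $j\le n$. By Proposition \ref{gr}, the map $T_j\to H_j$ is onto for $j<p$. The kernel of the coalgebra map $T_{2n}\to H_{2n}$ is a coideal. Let $U$ be the quotient of $T$ by the ideal that it generates.

Then $U$ is a filtered connected Hopf algebra with $U_{2n}\cong H_{2n}$. So $G=\gr U$ is commutative and is generated by the elements $x_1,\dots,x_s$ of Proposition \ref{gr}. The map $G\to\gr H$ induces an isomorphism $G/(x_i^p)\cong E$. In particular,
\begin{equation}\label{trunc}
U_{p-1}\cong H_{p-1}.
\end{equation}
Let $I$ be the kernel of $U\to H$, and let $I_{<m}$ be the ideal generated by $I\cap U_{m-1}$.

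\begin{lem}\label{polycentral}
Every $z\in I\cap U_m$ is primitive and central modulo $I_{<m}$. In particular, each $I_{<m}$ is a Hopf ideal.
\end{lem}

\begin{proof}
The element $\bD(z)$ lies in $U_{m-1}\otimes U_{m-1}$ and maps to zero in $H\otimes H$. This proves primitivity. We prove centrality in three steps.

\textbf{Step 1.}
Let $B$ be the quotient of $G$ by a graded Hopf ideal contained in $\gr I$. Then $B$ maps onto $E$, and the kernel is generated by the augmentation ideal of the Hopf subalgebra $B^p$ of $p$-th powers. A homogeneous primitive element of $B$ of degree at least $2$ maps to zero in $E$. It is therefore coinvariant, and so it lies in $B^p$, because $B$ is free over $B^p$. Thus
\begin{equation}\label{prim}
\text{homogeneous primitive elements of $B$ of degree at least $2$ are $p$-th powers.}
\end{equation}

Put $\fb=\{g\in G\mid g^p\in\gr I\}$, a graded Hopf ideal. We claim that the elements $g^p$, for $g\in\fb$, generate $\gr I$. They generate a Hopf ideal $\fa\subseteq\gr I$. If $\fa\neq\gr I$, then a nonzero element of lowest degree in $\gr I/\fa$ is primitive in $G/\fa$. Its degree is at least $p$ by \eqref{trunc}. By \eqref{prim} it is the class of some $g^p$. Then $g\in\fb$, so the class is zero, a contradiction.

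\textbf{Step 2.}
Let $\mathcal R=\bigoplus_jU_jt^j$ be the Rees algebra, and put $\mathcal R'=\mathcal R/(t^{p-1})$. Commutators in $\mathcal R$ are divisible by $t$. By Proposition \ref{jac}, the map $a\mapsto a^p$ on $\mathcal R'$ is additive, kills $t\mathcal R'$, and has central values. It is also multiplicative, because
\[
4ab=(a+b)^2-(a-b)^2+2[a,b].
\]
(This observation is due to Bezrukavnikov and Kaledin \cite{BK}.) The same holds in $\mathcal R'\otimes_{\k[t]}\mathcal R'$. We obtain a semilinear ring homomorphism $\phi$ from $G$ to the center of $\mathcal R'$, which commutes with comultiplication and multiplies degrees by $p$.

Let $\overline{\mathcal R}$ be the quotient of $\mathcal R'$ by the Rees ideal of $I$. It is free over $\k[t]/(t^{p-1})$, and its reduction modulo $t$ is $G/\gr I$. Let $\psi:G\to\overline{\mathcal R}$ be induced by $\phi$. We claim that $\psi(\fb)=0$.

Otherwise, choose a homogeneous $g\in\fb$ of lowest degree with $\psi(g)\ne0$. Since $\fb$ is a Hopf ideal, $\psi(g)$ is primitive. Also $\psi(g)=t^je$ with $1\le j\le p-2$, where $e$ is homogeneous and nonzero modulo $t$. The class of $e$ in $G/\gr I$ is primitive of degree $p\deg g-j$. This number is at least $2$ and is not divisible by $p$, contrary to \eqref{prim}.

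\textbf{Step 3.}
By Step 2, for each homogeneous $g\in\fb$ the central element $\phi(g)$ lifts to the Rees ideal of $I$. This gives an element $\zeta\in I\cap U_d$, where $d=p\deg g$, with symbol $g^p$ and with
\[
[\zeta,U_j]\subseteq U_{d+j-(p-1)}\quad\text{for all }j.
\]
By Step 1, these symbols generate $\gr I$. Hence, modulo $I_{<m}$, the element $z$ is a linear combination of such elements $\zeta$ with $d=m$. For these, $[\zeta,U_n]\subseteq I\cap U_{m-1}$, since $n<p-1$. As $U_n$ generates $U$, the lemma follows.
\end{proof}

\begin{deff}\label{lietype}
A finite-dimensional Yetter--Drinfeld module $M$ is \emph{of Lie type} if
\begin{itemize}
\item[(1)] $\dim M\ge2$, and all endomorphisms of $M$ are scalars;
\item[(2)] there is a nonzero morphism $M\otimes M\to M$;
\item[(3)] the square of the braiding of $M\otimes M$ is the identity.
\end{itemize}
\end{deff}

\begin{lem}\label{transfer}
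Let $p$ be large compared with $n$. Then either $H$ has a nonzero central primitive element, or $U$ has a Yetter--Drinfeld module $M$ of Lie type whose coaction takes values in $U_{p-1}\otimes M$.
\end{lem}

\begin{proof}
Suppose that there are counterexamples $H(p)$ for infinitely many $p$, with $n$ fixed. We may assume that the degrees of $x_1,\dots,x_s$ do not depend on $p$. Choose a nonprincipal ultrafilter on this set of primes. The ultraproduct $\K$ of the base fields is algebraically closed of characteristic zero.

For each $j$, the spaces $H(p)_j$ have bounded dimension; let $\UU_j$ be their ultraproduct. Then $\UU=\bigcup_j\UU_j$ is a filtered connected Hopf algebra over $\K$. By Proposition \ref{gr}, $\gr\UU=\K[x_1,\dots,x_s]$.

By Proposition \ref{charzero}, $\UU$ has a nonzero central primitive element or a Yetter--Drinfeld module of Lie type. In the first case, almost all $H(p)$ have a nonzero primitive element commuting with $H(p)_n$. It is central, which is a contradiction.

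In the second case, the module is described by the action of $\UU_n$ and by a coaction with coefficients in some $\UU_m$. Consider the following conditions on these data: the action satisfies the relations of degree at most $2n$; the comodule axioms hold; the Yetter--Drinfeld identity holds for elements of $\UU_n$; and Definition \ref{lietype} is satisfied. They are first-order conditions involving only a fixed $\UU_{m'}$. By \L o\'s's theorem they can be satisfied for almost all $H(p)$. By \eqref{trunc}, for $p>m'$ such data define a Yetter--Drinfeld module of Lie type over the Hopf algebra $U$ attached to $H(p)$. This is again a contradiction.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{low}.}
We may assume that $M$ is given by Lemma \ref{transfer}. We show by induction on $m$ that $I\cap U_m$ kills $M$.

Assume that $I_{<m}M=0$, and let $z\in I\cap U_m$. By Lemma \ref{polycentral}, $z$ acts $U$-linearly on $M$. The coaction satisfies
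\[
\rho(zv)=\sum z_{(1)}v_{(-1)}S(z_{(3)})\otimes z_{(2)}v_{(0)} .
\]
Project the first tensor factor to $H$. Since $z\in I$ is primitive modulo $I_{<m}$, the right side becomes $\sum v_{(-1)}\otimes zv_{(0)}$. By \eqref{trunc}, the projection is injective on the coefficients of $\rho$. So $z$ commutes with $\rho$, and it acts on $M$ by a scalar $c$.

Again by primitivity, $z$ acts on $M\otimes M$ by $2c$. The nonzero morphism $M\otimes M\to M$ forces $2c=c$, so $c=0$. This completes the induction.

Thus $M$ is a Yetter--Drinfeld module of Lie type over $H$. The action of $H$ on $M$ is nontrivial. Indeed, a comodule over a connected coalgebra has a trivial quotient and a trivial subcomodule. If the action were trivial, $M$ would have an endomorphism of rank one, contrary to Definition \ref{lietype}(1).

Let $\overline D$ be the quotient of the Drinfeld double of $H$ by the annihilator of $\bigoplus_{j\ge0}M^{\otimes j}$. It is a Hopf quotient, and it is triangular by Definition \ref{lietype}(3). Let $\overline H\neq\k$ and $\overline{H^*}$ be the images of $H$ and $H^*$. The $R$-matrix of $\overline D$ lies in $\overline H\otimes\overline{H^*}$. Since $R_{21}=(S\otimes\mathrm{id})R$, it also lies in $\overline{H^*}\otimes\overline H$. So $R\in\overline H\otimes\overline H$, and $\overline H$ is triangular. \qed

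\section{The simple Hopf algebras}

\begin{lem}\label{lie}
Let $n\ge2$, and let $p$ be large compared with $n$. A restricted Lie algebra $\s$ of dimension $n$ with no proper nonzero restricted ideal is classical simple.
\end{lem}

\begin{proof}
The restricted closure of an abelian ideal is an abelian restricted ideal. A nonzero abelian restricted Lie algebra over $\k$ has a one-dimensional restricted subalgebra \cite[Chapter V, \S8]{Ja}. So $\s$ has no nonzero abelian ideal.

Over algebraically closed fields of characteristic zero, such a Lie algebra of dimension $n$ is isomorphic to one of finitely many direct sums of simple Chevalley algebras. This is a first-order statement, so it holds in large characteristic. The summands are restricted ideals, because the center is zero. Hence there is only one summand.
\end{proof}

\begin{lem}\label{twist}
Let $\n$ be a $p$-nilpotent restricted subalgebra of a finite-dimensional restricted Lie algebra $\s$, and let $J$ be a twist of $u(\n)$. Then $u(\s)^J$ is connected.
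\end{lem}

\begin{proof}
The subspaces $u(\n)(\k+\s)^ju(\n)$ form a coalgebra filtration of $u(\s)$ by $u(\n)$-bimodules. So they also form a coalgebra filtration of $u(\s)^J$. Hence the coradical of $u(\s)^J$ lies in $B=u(\n)^J$.

We show that $B$ is connected by induction on $\dim\n$. Choose a nonzero central $x\in\n$ with $x^p=0$. It is central and primitive in $B$, and $B/xB$ is connected by induction. Then $(B/xB)^*$ is a normal local Hopf subalgebra of $B^*$, so its augmentation ideal generates a nilpotent ideal. The quotient by this ideal is the dual of $\k[x]/(x^p)$, which is local. So $B^*$ is local.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{main}.}
The case $n=1$ is in \cite{W1}, so let $n\ge2$. Twisting does not change the set of Hopf ideals. So the Hopf algebras of type (S2) are simple, and they are connected by Lemma \ref{twist}.

Conversely, let $H$ be simple and connected. We first show that $H$ is triangular.

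\textbf{Case 1.}
Suppose that $K$ is local. By Theorem \ref{local} and simplicity, $H$ is generated by a primitive element. So it is cocommutative.

\textbf{Case 2.}
Suppose that $K\neq H$. The $H$-module $W=H/HK^+$ is cyclic of dimension greater than one, so the action on it is nontrivial. The annihilator of $\bigoplus_{j\ge0}W^{\otimes j}$ is therefore a Hopf ideal different from $H^+$, and so it is zero. By Theorem \ref{unip}, the algebra $K$ acts on this faithful module with trivial composition factors only. Hence $K$ is local, and we are in Case 1.

\textbf{Case 3.}
Suppose that $K=H$, and apply Theorem \ref{low}. A nontrivial triangular quotient must be $H$ itself. If $x$ is a nonzero central primitive element, then $xH=H^+$. By freeness $x$ generates $H$, which is then cocommutative.

Thus $H$ is triangular. By Corollary \ref{tri}, there are a local Hopf subalgebra $L$ and a twist $J_0\in L\otimes L$ such that $H^{J_0}$ is the group algebra of a finite group scheme. This group scheme is simple of order $p^n$. It is not \'etale, because a group of order $p^n$ with $n\ge2$ is not simple. So it equals its Frobenius kernel, and $H^{J_0}=u(\s)$. By Lemma \ref{lie}, $\s$ is classical simple.

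The local Hopf subalgebra $L^{J_0}$ of $u(\s)$ is $u(\n)$ for a $p$-nilpotent subalgebra $\n$. Finally, $J=J_0^{-1}$ is a twist of $u(\n)$, and $H=u(\s)^J$. \qed

\appendix
\section{Connected Hopf algebras in characteristic zero}

Here $\K$ is an algebraically closed field of characteristic zero. The rescaling in Step 1 below is Drinfeld's quantum duality principle; see \cite{Ga}.

\begin{prop}\label{charzero}
Let $\UU$ be a filtered Hopf algebra with $\UU_0=\K$. Suppose that $\gr\UU$ is a polynomial algebra on $s\ge1$ homogeneous generators. Then $\UU$ has a nonzero central primitive element or a Yetter--Drinfeld module of Lie type.
\end{prop}

\begin{proof}
\textbf{Step 1.}
Lift the generators to $x_i\in\UU^+$, of degrees $w_i\geq1$. The ordered monomials $x^\alpha$ form a basis of $\UU$. Put $e_i=t^{w_i-1}x_i\in\UU[t]$.

A term $x^\alpha$ of $[x_i,x_j]$ has degree at most $w_i+w_j-1$. So it contributes to $[e_i,e_j]$ a multiple of $t^ae^\alpha$ with $a\ge|\alpha|-1\ge0$. A term $x^\alpha\otimes x^\beta$ of $\bD(x_i)$ has degree at most $w_i$. So it contributes to $\bD(e_i)$ a multiple of $t^ae^\alpha\otimes e^\beta$ with $a\ge1$.

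By induction on the filtration degree, the ordered monomials in the $e_i$ form a $\K[t]$-basis of a subbialgebra $\mathcal U\subseteq\UU[t]$. It is graded by powers of $t$, and $\mathcal U/(t-1)=\UU$. Modulo $t$, it is the enveloping algebra of a Lie algebra with basis $e_1,\dots,e_s$.

Apply Theorem \ref{EK} to the $t$-adic completion of $\mathcal U$. The Lie bialgebra $\g_t$ inherits the grading. It has a basis of degrees $w_i-1$, and the bracket and $t\delta$ preserve degrees. So it is defined over $\K[t]$. Give the dual basis the degrees $-w_i$. Then the double $\fd_t$ is a graded Lie algebra over $\K[t]$, and $\Omega$ has degree $-1$. Let $\fd=\g\oplus\g^*$ be its specialization at $t=1$.

\textbf{Step 2.}
Let $M$ be a $\fd$-module obtained by setting $t=1$ in a graded $\fd_t$-module $M_t$ that is free of finite rank. The functor of Theorem \ref{EK} gives a homogeneous action and coaction on $M_t$, and a homogeneous tensor structure. Degrees in $\mathcal U$ and in $M_t$ are bounded below, so no infinite series in $t$ occurs. Setting $t=1$ makes $M$ a Yetter--Drinfeld module over $\UU$, compatibly with tensor products and braidings.

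Any linear map between such modules lifts to a homogeneous map after inserting powers of $t$. So morphisms of $\fd$-modules and morphisms of Yetter--Drinfeld modules coincide. Moreover, $\Omega$ lowers the filtration of $M\otimes M$ induced by the grading, so it acts nilpotently.

\textbf{Step 3.}
Suppose that $\fd$ is nilpotent. Since $\g$ is a proper subalgebra, $\g+[\fd,\fd]\ne\fd$. So there is a nonzero character $\theta$ of $\fd$ vanishing on $\g$. Let $M$ be the two-dimensional module on which $\fd$ acts by $\theta$ times a nonzero nilpotent matrix. Homogenizing $\theta$ gives a graded lift $M_t$.

By Step 2, $M$ becomes a nontrivial Yetter--Drinfeld module on which $\UU$ acts trivially. As in the proof of Lemma \ref{central}, its coaction gives a nonzero central primitive element.

\textbf{Step 4.}
Suppose that $\fd$ is not nilpotent. We claim that it has a quotient $\fq$ that is either simple or nonabelian of dimension two. This is clear if $\fd$ is not solvable. If $\fd$ is solvable, let $\fq$ be a nonnilpotent quotient of least dimension. By Lie's theorem it has a one-dimensional ideal $\K e$, which is not central by minimality. Choose $h$ with $[h,e]=e$. The generalized kernel $\mathfrak c$ of $\ad h$ is a subalgebra complementary to $\K e$. The centralizer of $e$ in $\mathfrak c$ is an ideal of $\fq$ with nonnilpotent quotient, so it is zero. Hence $\dim\fq=2$, which proves the claim.

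Let $M=\fq$ with the adjoint action. Homogenizing the kernel of $\fd\to\fq$ gives a graded lift. In both cases $\End_\fd(M)=\K$, and the bracket is a nonzero morphism $M\otimes M\to M$.

It remains to check that the image of $\Omega$ in $(S^2\fq)^\fq$ is zero. If $\dim\fq=2$, this space is zero. If $\fq$ is simple, it is spanned by the Casimir tensor of $\fq$, which acts by a nonzero scalar on the invariant vector of $\fq\otimes\fq$. Since $\Omega$ acts nilpotently, its image is zero in this case too. So the braiding of $M\otimes M$ has square one, and $M$ is of Lie type.
\end{proof}

\end{document}
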